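\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Tight Prophet Inequalities for Combinatorial Auctions\\ with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers with independent random valuations arrive one at a time, and each wants a bundle of at most $d$ out of $m$ items. A gambler must fix each buyer's bundle on arrival, while a prophet allocates in hindsight. How much more welfare can the prophet obtain?

Static item prices lose a factor of at most $d+1$. For unrestricted online algorithms the known lower bound was $\Omega(d/\log d)$, which left open whether they can be asymptotically better than prices.

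We show that they cannot. The optimal ratio is $\Theta(d)$, and for general valuations it is $\Theta(\sqrt m)$. With $n\ge B$ buyers and $B$ copies of each item it is $\Theta(\min\{n/B,\,d^{1/B},\,m^{1/(B+1)}\})$, with absolute constants. The lower bounds hold for i.i.d.\ buyers, even if the gambler may cancel allocations for free. We also prove a linear lower bound for intersections of $q$ matroids when weights are constant on blocks and independent across blocks. The construction rests on the fact that three random variables with fixed marginals and infinite means can add up to different constants.
\end{abstract}

\section{Introduction}

A prophet inequality bounds the loss from making decisions before all of a random input has been seen. In the basic case one of several independent non-negative numbers is to be chosen, and the optimal loss is a factor of two \cite{KS77,SC84}. Kleinberg and Weinberg \cite{KW12} obtained the same factor for matroids. D\"utting and Kleinberg \cite{DK13} obtained it for polymatroids, by passing to matroids whose elements come in blocks that share a weight. Such results matter in mechanism design because they show that a seller can approach buyers sequentially and still compete with the best auction \cite{CHMS10}.

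The loss is no longer constant when serving a buyer takes several resources at once. Suppose that each buyer has an arbitrary valuation over bundles of at most $d$ items. Improving on \cite{FGL15,DFKL20}, Correa, Cristi, Fielbaum, Pollner and Weinberg \cite{CCFPW22} found static item prices whose expected welfare $\ALG$ satisfies
\[
  \ALG\ \ge\ \frac{1}{d+1}\cdot\OPT ,
\]
where $\OPT$ is the expected welfare of the best allocation in hindsight. The factor is tight for item prices \cite{CCFPW22}. For prime powers $d$ it is also tight against the linear programming relaxation \cite{MMZ24}. Neither fact limits what a general online algorithm can do against the prophet. For that comparison, Marinkovic, Soto and Verdugo \cite{MSV23} proved lower bounds of $\Omega(d/\log d)$ and, in terms of the number of items, $\Omega(\sqrt m/\log m)$.

\paragraph{Our Contribution}
We determine the optimal ratio up to an absolute constant, in all parameters at once. For $n$ buyers, $m$ items, bundles of size at most $d$, and $B$ copies of each item, put
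\begin{equation}\label{eq:phi}
  \Phi=\max\Bigl\{1,\ \min\bigl\{n/B,\ d^{1/B},\ m^{1/(B+1)}\bigr\}\Bigr\}.
\end{equation}
We prove that the worst-case ratio between the prophet and the best online algorithm is $\Theta(\Phi)$ (Theorem~\ref{thm:main}). For $B=1$ this gives $\Theta(d)$ for bounded bundles and $\Theta(\sqrt m)$ for general valuations. The upper bound is standard randomized rounding, and the lower bound is the contribution. It holds for i.i.d.\ valuations with values in $\{0,1\}$, so no arrival order helps. It also holds if the algorithm only has to name each buyer's bundle on arrival and may choose the winners at the end.

The same method gives an $\Omega(q)$ lower bound for intersections of $q$ partition matroids under the block-restricted weight distributions of \cite{DK13} (Theorem~\ref{thm:matroids}). It also gives an $\Omega(d)$ revenue gap between auctions and sequential mechanisms for single-parameter buyers (Theorem~\ref{thm:revenue}).

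In our instances each buyer has a random secret, and any bundle that satisfies one buyer encodes a guess of the secret of every other buyer. Two bundles are disjoint only if their guesses about each other are right. The prophet guesses correctly, while the gambler can rarely serve a second buyer. With $r$ buyers the secrets need $\Theta(\log r)$ bits. Checking each guess bit by bit takes bundles of size $\Theta(r\log r)$, which only recovers the known bound. Our main technical result (Theorem~\ref{thm:locks}) checks a guess with a \emph{constant} number of items, and lets $r$ guesses of the same secret share a pool of $O(r)$ items.

\paragraph{Related Work}
Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV13} gave an $O(d)$-competitive algorithm for buyers arriving in random order, and an $\Omega(\log d/\log\log d)$ lower bound. The bounds of \cite{MSV23} quoted above hold for i.i.d.\ buyers and are the closest predecessors of ours.

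Single-minded buyers, who want one fixed bundle, are closely tied to matroid intersections with fully independent weights. For $q$ matroids, Kleinberg and Weinberg \cite{KW12} proved bounds of $O(q)$ and $\Omega(\sqrt q)$. MacRury, Nuti and Vondr\'ak \cite{MNV26} improved the upper bound to $q+1$. Saxena, Velusamy and Weinberg \cite{SVW23} improved the lower bound, and Fotakis, Platanos and Tolias \cite{FPT26} raised it to $\Omega(q/\log q)$. We do not close that gap: our linear lower bounds need each buyer to have many acceptable bundles. For single-minded buyers and fixed supply $B$, the bounds reported in \cite{FPT26} are $O(d^{1/B})$ and $\Omega((d/\log d)^{1/(B+1)})$. Appendix~\ref{app:single} combines our treatment of multiple copies with a theorem of \cite{FPT26} to show that the right exponent there is $1/B$.

Our construction uses two known ideas. Labeling integer vectors by their rounded inner products with codewords comes from the Ruzsa--Szemer\'edi graphs of Fischer et al.\ \cite{FLNRRS02}. That the marginals of three random variables need not determine the expectation of their sum was observed by Simons \cite{Si77}. The geometric coupling we use follows Puccetti, Rigo, Wang and Wang \cite{PRWW19}.

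\section{Preliminaries}

\paragraph{Online Allocation Problems}
There are $n$ buyers and a set $M$ of $m$ items, with $B\ge1$ copies of each item. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$. It is \emph{$d$-bounded} if
\[
  v_i(S)=\max\{v_i(T):T\subseteq S,\ |T|\le d\}\qquad\text{for all }S\subseteq M.
\]
Taking $d=m$ allows all monotone valuations. The valuations are drawn independently from known distributions with $\E[v_i(M)]<\infty$. A list of bundles is \emph{feasible} if no item lies in more than $B$ of them. The welfare of $(S_1,\dots,S_n)$ is $\sum_i v_i(S_i)$, and $\OPT$ is the expected maximum welfare of a feasible list.

An \emph{online algorithm} produces a feasible list and chooses $S_i$ after seeing only $v_1,\dots,v_i$. It may be randomized and has unlimited computation. An \emph{algorithm with cancellations} also chooses $S_i$ after seeing only $v_1,\dots,v_i$, but may ignore the supply when doing so. After the last arrival it replaces any bundles it likes by $\emptyset$, and the resulting list must be feasible. Every online algorithm is an algorithm with cancellations. We write $\ALG$ for the expected welfare.

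\paragraph{Matroid Intersections and Blocks}
A (unit-capacity) \emph{partition matroid} is given by a partition of a ground set, and a set is independent if it meets each part at most once. A set is feasible for an intersection of matroids if it is independent in all of them. Following \cite{DK13}, a weight distribution is \emph{block-restricted} if the ground set is divided into blocks, the weight is constant on each block, and the weights of the blocks are mutually independent. Blocks arrive one at a time, and the selections from a block are made before the next block arrives.

\paragraph{Notation}
We write $[r]=\{1,\dots,r\}$, and $\langle x,y\rangle$ for the standard inner product.

\section{Lower Bound for Bundles}

We first define a set system called a \emph{lock system} and turn it into a market in which buyers must guess each other's secrets. We then state that very small lock systems exist and derive the lower bounds from this. The construction of the lock systems is deferred to Section~\ref{sec:proof}.

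\subsection{Lock Systems}\label{sec:market}

\begin{definition}
An \emph{$(r,t)$-lock system} on a finite set $X$ consists of \emph{locks} $L_\tau\subseteq X$ for $\tau\in[t]$ and \emph{keys} $Q_{\tau,j}\subseteq X$ for $\tau\in[t]$, $j\in[r]$, such that:
\begin{enumerate}
\item[(a)] $Q_{\tau,j}\cap L_\sigma=\emptyset$ if and only if $\sigma=\tau$;
\item[(b)] for each $\tau$, the keys $Q_{\tau,1},\dots,Q_{\tau,r}$ are pairwise disjoint;
\item[(c)] some point $x^*$ belongs to every lock.
\end{enumerate}
Its \emph{size} is $|X|$, and its \emph{width} is the largest cardinality of a key.
\end{definition}

Fix such a system and a supply $B<r$. We call the members of $[r]$ \emph{roles} and the members of $[t]$ \emph{secrets}. For every role $b$ and every set $F\subseteq[r]\setminus\{b\}$ with $|F|=B-1$, create a separate copy of $X$, called \emph{pool} $(b,F)$. The items are the points of all the pools. When $B=1$ there is simply one pool per role.

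Given a role $a$, a secret $\tau$, and a \emph{guess} $g:[r]\setminus\{a\}\to[t]$, let $S(a,\tau,g)$ be the bundle whose part in pool $(b,F)$ is
\[
  \begin{cases}
    L_\tau & \text{if } a=b,\\
    X & \text{if } a\in F,\\
    Q_{g(b),a} & \text{otherwise.}
  \end{cases}
\]

\begin{lemma}\label{lem:market}
These bundles have the following properties.
\begin{enumerate}
\item[(i)] Let $\tau_1,\dots,\tau_r$ be any secrets, and put $g_a(b)=\tau_b$. Then the $r$ bundles $S(a,\tau_a,g_a)$ are feasible.
\item[(ii)] If $k>B$ and the bundles $S(a_i,\tau_i,g_i)$, $i\in[k]$, are feasible, then the roles $a_i$ are distinct and $g_i(a_j)=\tau_j$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In pool $(b,F)$ the roles in $F$ use $B-1$ copies of every item. The other roles use $L_{\tau_b}$ and different keys of this lock. These sets are pairwise disjoint by (a) and (b).

(ii) Any two of the bundles lie in a sublist of $B+1$ bundles, so we may assume $k=B+1$. If a role is repeated, there is a pool $(b,F)$ such that $\{b\}\cup F$ contains every $a_i$. The point $x^*$ of this pool then lies in all $B+1$ bundles, which is infeasible. So the roles are distinct.

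Given $i\neq j$, consider the pool $(a_j,F)$, where $F$ consists of the roles of the other $B-1$ bundles. Those bundles leave one copy of each item in the pool. Hence $Q_{g_i(a_j),a_i}$ and $L_{\tau_j}$ are disjoint, and (a) gives $g_i(a_j)=\tau_j$.
\end{proof}

\subsection{Lock Systems of Linear Size and Constant Width}

When $B=1$, a bundle consists of one lock and $r-1$ keys. The next theorem therefore gives bundles of size $O(r)$, with enough secrets to make guessing useless.

\begin{theorem}\label{thm:locks}
There is an absolute constant $K$ such that for every $r\ge1$ there is an $(r,r^2)$-lock system of size at most $Kr$ and width at most $K$.
\end{theorem}

From now on we fix such a $K$, which we take to be an integer with $K\ge15$.

\subsection{A Tight Prophet Inequality for Bundles}

The following upper bound is routine. Its proof is in Appendix~\ref{app:upper}.

\begin{proposition}\label{pro:upper}
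For $n$ independent $d$-bounded valuations on $m$ items with supply $B$, some online algorithm satisfies $\ALG\ge\OPT/(15\,\Phi)$, with $\Phi$ as in \eqref{eq:phi}.
\end{proposition}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For all positive integers $n,m,d,B$ there is an instance with $n$ i.i.d., $d$-bounded, $\{0,1\}$-valued valuations on $m$ items with supply $B$, in which $\OPT>0$ and every algorithm with cancellations satisfies
\[
  \ALG\ \le\ \frac{\OPT}{c\,\Phi}.
\]
Thus the optimal ratio is $\Theta(\Phi)$, both for independent and for i.i.d.\ buyers.
\end{theorem}

\begin{proof}
Let $C=8eK$ and $\rho=\lfloor\Phi/C\rfloor$. We prove the theorem with $c=1/(5C)$. If $\rho<2$, then $c\Phi<1$ and any instance with $\OPT>0$ will do. So assume $\rho\ge2$. Then $\Phi$ equals the minimum in \eqref{eq:phi}, and $\rho\ge\Phi/(2C)$. Put $r=\rho B\le n$ and $t=r^2$, and build the market of Section~\ref{sec:market} from the lock system of Theorem~\ref{thm:locks}.

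\emph{Parameters.} The number of pools is $P=B\binom rB\le B(e\rho)^B$. Since $B^2\le4^B$, the number of items is at most
\[
  KrP\le KB^2\rho\,(e\rho)^B\le(C\rho)^{B+1}\le m.
\]
We add worthless items to reach $m$. A given role belongs to $\{b\}\cup F$ for a $B/r$ fraction of the pools. Its bundle has at most $Kr$ items in each of these pools, and at most $K$ in every other pool. So each bundle has size at most
\[
  P(KB+K)\le2KB^2(e\rho)^B\le(C\rho)^B\le d.
\]

\emph{Valuations.} Each buyer is independently \emph{active} with probability $r/n$. An inactive buyer has the zero valuation. An active buyer $i$ draws $(a_i,\tau_i)$ uniformly from $[r]\times[t]$. She has value $1$ for a set that contains $S(a_i,\tau_i,g)$ for some guess $g$, and value $0$ for every other set.

\emph{The prophet.} Choose one buyer for each role that occurs, and assign arbitrary secrets to the remaining roles. By Lemma~\ref{lem:market}(i), all the chosen buyers can be served. Hence
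\[
  \OPT\ge r\bigl(1-(1-1/n)^n\bigr)\ge(1-1/e)\,r.
\]

\emph{The algorithm.} Whenever buyer $i$ is assigned a set of value $1$ on arrival, let $g_i$ be the lexicographically first guess such that this set contains $S(a_i,\tau_i,g_i)$. Call a pair $i<j$ \emph{lucky} if $g_i$ is defined, $j$ is active, $a_j\ne a_i$, and $g_i(a_j)=\tau_j$. The draw of buyer $j$ is independent of everything that happens up to and including step $i$. So each pair is lucky with probability at most $(r/n)^2/t$, and the expected number of lucky pairs is at most $1/2$.

Suppose that $k>B$ buyers have value $1$ after the cancellations. By Lemma~\ref{lem:market}(ii), the earliest of them forms a lucky pair with each of the other $k-1$. The welfare is therefore always at most $B$ plus the number of lucky pairs. It follows that
\[
  \ALG\le B+\frac12\le\frac{3r}{2\rho}\le\frac{5}{2\rho}\cdot\OPT\le\frac{\OPT}{c\,\Phi}.\qedhere
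\]
\end{proof}

\subsection{A Linear Lower Bound for Matroid Intersections}

To express disjointness of bundles by $O(r)$ partition matroids, we color the items with $O(r)$ colors and allow only bundles that use each color at most once. Extra keys give the prophet enough room to respect this restriction.

\begin{theorem}\label{thm:matroids}
For every $q$ there is an intersection of $q$ partition matroids, with a block-restricted distribution whose block weights are i.i.d.\ Bernoulli, such that $\OPT>0$ and every online algorithm satisfies
\[
  \ALG\le O(1/q)\cdot\OPT .
\]
This holds even if the algorithm chooses the order of the blocks adaptively.
\end{theorem}

\begin{proof}
Let $r=\lfloor q/(8K^2(K+1))\rfloor$. We may assume $r\ge2$, since the claim is trivial for bounded $q$. Put $t=r^2$ and $s=4(K+1)r$. Applying Theorem~\ref{thm:locks} to $s$ and discarding some locks, we obtain an $(s,t)$-lock system of width at most $K$ on a set $X$ with $|X|\le Ks$. The items are $[r]\times X$.

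\emph{Colors.} Choose $\chi(a,x)\in[2K]$ uniformly and independently, and give item $(a,x)$ the color $(x,\chi(a,x))$. There are at most $2K^2s\le q$ colors. For $a\neq b$, call a key \emph{good for $(a,b)$} if $\chi(a,x)\ne\chi(b,x)$ for each of its points $x$. This has probability at least $1/2$, and the events are independent for disjoint keys. By the Chernoff bound, a given lock has fewer than $(K+1)r$ keys that are good for a given pair with probability at most $e^{-(K+1)r/4}\le e^{-4r}$. There are at most $r^4<e^{4r}$ choices of a lock and a pair. So we can fix $\chi$ such that every lock has at least $(K+1)r$ good keys for every pair.

\emph{The instance.} There is a block for each $(a,\tau)\in[r]\times[t]$. Its elements are the bundles
\[
  \bigl(\{a\}\times L_\tau\bigr)\ \cup\ \bigcup_{b\ne a}\bigl(\{b\}\times Q_b\bigr)
\]
in which each $Q_b$ is a key of some lock and no color is repeated. Each color defines a partition matroid. Elements that contain the same item of that color form a part, and elements without that color form singleton parts. The common independent sets are exactly the families of pairwise disjoint bundles. We repeat a matroid if necessary to have exactly $q$ of them. Each block has weight $1$ with probability $1/t$, and weight $0$ otherwise.

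\emph{The prophet.} We claim that for any $\tau_1,\dots,\tau_r$ there are pairwise disjoint elements, one from each block $(a,\tau_a)$. Go through the ordered pairs $(a,b)$ with $a\ne b$. For each, choose a key of $L_{\tau_b}$ for role $a$ to use in $\{b\}\times X$. We require it to be good for $(a,b)$, to differ from the keys already used in $\{b\}\times X$, and to be disjoint, as a subset of $X$, from the keys already chosen for $a$. The second requirement excludes fewer than $r$ keys. The third excludes fewer than $Kr$, because a point lies in at most one key of a given lock. So a choice always exists.

The resulting bundles are pairwise disjoint. Within one bundle, two items from keys have different points $x$ and hence different colors. An item from a key and an item from the lock have different colors because the key is good. Two items from the lock again have different points. This proves the claim, and so
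\[
  \OPT\ge r\bigl(1-(1-1/t)^t\bigr)\ge(1-1/e)\,r.
\]

\emph{The algorithm.} Consider the first element of weight $1$ that is selected, and let $a$ be its role. By (c) it conflicts with every other element of role $a$. By (a), for each $b\neq a$ there is at most one block $(b,\tau)$ with elements compatible with it. At most one element can be taken from each of these blocks, and each of them that has not yet arrived has weight $1$ with probability $1/t$. Therefore $\ALG\le1+r/t\le3/2$.
\end{proof}

In these instances a feasible set contains at most one element of each block. For all instances of this kind, and arbitrary matroids, the batched contention resolution scheme of \cite{MNV26} gives ratio $q+1$, so the linear dependence is optimal. Unlike in \cite{DK13}, the elements of a block are not interchangeable in the matroids.

\subsection{Proof of the Lock System Theorem}\label{sec:proof}

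A lock will correspond to a codeword $\tau$, and a key to three integer vectors with $x+y-2z=\tau$. To find many disjoint keys for every $\tau$ in one small set of vectors, we want each of $x,y,z$ to have a distribution that does not depend on $\tau$ and has bounded entropy per coordinate. Taking expectations shows that this is impossible for distributions with finite means. With infinite means it can be done \cite{Si77,PRWW19}. Let $\mu$ be the distribution that gives probability $2^{-i-1}$ to $2^i$, for $i=0,1,2,\dots$.

\begin{lemma}\label{lem:coupling}
For each $\beta\in\{0,1\}$ there are random variables $U,V,W$, each with distribution $\mu$, such that $U+V-2W=\beta$ always.
\end{lemma}

\begin{proof}
Draw $W$ from $\mu$. If $\beta=0$, put $U=V=W$. If $\beta=1$, toss an independent fair coin and let $(U,V)$ be $(1,2W)$ or $(2W,1)$ accordingly. Then $\Pr(U=1)=1/2$, and $\Pr(U=2^i)=\frac12\cdot2^{-i}$ for $i\ge1$. The same holds for $V$.
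\end{proof}

Next we pass to a finite set with the uniform distribution. Fix an integer $h\ge1$ and let $\Omega=\{0,1\}^{24h}$. A string $\omega\in\Omega$ with at least $2h$ ones has a unique prefix of the form
\begin{equation}\label{eq:unary}
  0^{i_1}1\,0^{i_2}1\cdots0^{i_{2h}}1 ,
\end{equation}
and we put $x(\omega)=(2^{i_1},\dots,2^{i_{2h}})$. For all other strings we put $x(\omega)=0$. Given $\tau\in\{0,1\}^{2h}$, call $(\omega_1,\omega_2,\omega_3)\in\Omega^3$ a \emph{$\tau$-triple} if
\[
  x(\omega_1)+x(\omega_2)-2x(\omega_3)=\tau .
\]
Call two triples \emph{disjoint} if they differ in each of the three positions.

\begin{lemma}\label{lem:triples}
For every $\tau\in\{0,1\}^{2h}$ there are at least $|\Omega|/6$ pairwise disjoint $\tau$-triples.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coupling} independently to each coordinate of $\tau$. This gives random vectors $u,v,w$ with $u+v-2w=\tau$, each of which has independent coordinates with distribution $\mu$. Encode each vector as in \eqref{eq:unary} and append an infinite sequence of fresh fair bits. The lengths of the successive runs of zeros in a sequence of fair bits are independent, and each equals $i$ with probability $2^{-i-1}$. So each of the three sequences, taken by itself, consists of independent fair bits. Let $\omega_1,\omega_2,\omega_3$ be their prefixes of length $24h$. Each is uniform on $\Omega$.

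An encoding \eqref{eq:unary} has expected length $4h$. By Markov's inequality it is longer than $24h$ with probability at most $1/6$. Thus all three encodings fit with probability at least $1/2$, and then $(\omega_1,\omega_2,\omega_3)$ is a $\tau$-triple.

Take a maximal family of pairwise disjoint $\tau$-triples, and let $N$ be its size. Every $\tau$-triple agrees with some member of the family in some position. Our random triple does so with probability at most $3N/|\Omega|$. Hence $3N/|\Omega|\ge1/2$.
\end{proof}

The secrets are taken from an error-correcting code.

\begin{lemma}\label{lem:code}
There is a set $\mathcal C\subseteq\{0,1\}^{2h}$ with $|\mathcal C|\ge2^{h/8}$ such that $h/4\le\langle\tau,\tau-\sigma\rangle\le h$ for all distinct $\tau,\sigma\in\mathcal C$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a Hamming ball of radius $h/4$ contains at most an $e^{-h/8}$ fraction of $\{0,1\}^h$. A greedy choice therefore gives at least $e^{h/8}$ words at pairwise distance at least $h/4$. Append to each word its complement. For two of the resulting words, $\langle\tau,\tau-\sigma\rangle$ counts the coordinates where $\tau$ is $1$ and $\sigma$ is $0$. This is the Hamming distance between the original words.
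\end{proof}

For $\tau\in\mathcal C$ and $\omega\in\Omega$ define the \emph{label}
\[
  \lambda_\tau(\omega)=\Bigl\lfloor\frac{16}{h}\,\langle x(\omega),\tau\rangle\Bigr\rfloor\bmod20 .
\]
Although there are only twenty labels, the three labels of a $\tau$-triple distinguish $\tau$ from every other codeword.

\begin{lemma}\label{lem:labels}
Let $\tau,\sigma\in\mathcal C$ be distinct, and let $(\omega_1,\omega_2,\omega_3)$ be a $\tau$-triple. Then $\lambda_\tau(\omega_i)\ne\lambda_\sigma(\omega_i)$ for some $i\in[3]$.
\end{lemma}

\begin{proof}
Put $\delta_i=\frac{16}{h}\langle x(\omega_i),\tau-\sigma\rangle$. If all three labels agree, then each $\delta_i$ is at distance less than $1$ from $20\Z$. Consequently
\[
  \delta_1+\delta_2-2\delta_3=\frac{16}{h}\,\langle\tau,\tau-\sigma\rangle
\]
is at distance less than $4$ from $20\Z$. But this number lies in $[4,16]$ by Lemma~\ref{lem:code}, a contradiction.
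\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locks}]
Let $h$ be the least integer with $2^{24h}\ge6r$. Then $h\ge1$ and $|\Omega|=O(r)$. On the set $X_0=[3]\times\Omega\times\Z_{20}$, define for each $\tau\in\mathcal C$ the lock
\[
  L_\tau=\{(i,\omega,\ell):\ell\ne\lambda_\tau(\omega)\}.
\]
Lemma~\ref{lem:triples} provides $r$ pairwise disjoint $\tau$-triples. From each of them we form the key
\[
  \{(i,\omega_i,\lambda_\tau(\omega_i)):i\in[3]\}.
\]
These keys are pairwise disjoint and avoid $L_\tau$. By Lemma~\ref{lem:labels}, each of them meets $L_\sigma$ for every $\sigma\ne\tau$. So (a) and (b) hold, with size $60|\Omega|$, width $3$, and at least $2^{h/8}$ locks.

To obtain more locks, take $384$ disjoint copies of this system and one further point $x^*$. For each $(\tau_1,\dots,\tau_{384})\in\mathcal C^{384}$, form a lock consisting of $x^*$ and, for every $k$, the lock $L_{\tau_k}$ in copy $k$. Its $j$th key is the union over $k$ of the $j$th key of $L_{\tau_k}$ in copy $k$. Properties (b) and (c) are immediate. Property (a) holds because two different tuples differ in some copy. The size is $O(r)$, the width is $1152$, and the number of locks is at least $2^{48h}\ge r^2$. We keep $r^2$ of them.
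\end{proof}

\section{Applications in Mechanism Design}

Theorem~\ref{thm:main} shows that several known guarantees have the optimal order of growth, even among algorithms that need not be truthful or efficient.

\begin{itemize}
\item \textbf{Item Prices.} No online algorithm improves on the worst-case ratio $d+1$ of the static anonymous item prices of \cite{CCFPW22} by more than a constant factor. In particular this applies to dynamic, personalized and bundle prices.

\item \textbf{Limited Complementarity.} A valuation is in the class MPH-$k$ if it is a maximum of functions $S\mapsto\sum_{T\subseteq S,\,0<|T|\le k}w_T$ with $w_T\ge0$. Posted prices achieve ratio $O(k)$ for this class \cite{FGL15,DFKL20}. Every $k$-bounded valuation is a maximum of such functions with one term each, so the optimal ratio is $\Theta(k)$.

\item \textbf{Random Arrivals.} Conditioned on their multiset, i.i.d.\ valuations arrive in uniformly random order. So the lower bound also applies to the secretary model, and the $O(d)$ ratio of \cite{KRTV13} is optimal up to a constant.
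\end{itemize}

There is a similar gap for revenue, even when each buyer's private information is one bit. Consider \emph{single-parameter} buyers, each with a public list of acceptable bundles and a private value for receiving any one of them. Utility is value minus payment. A mechanism is \emph{sequential} if it approaches the buyers one at a time, in a possibly adaptive order, and fixes each buyer's bundle before approaching the next. It is \emph{individually rational} if each buyer has non-negative expected utility in the equilibrium under consideration.

\begin{theorem}\label{thm:revenue}
For every sufficiently large $d$ there is a market with unit supply, acceptable bundles of size at most $d$, and single-parameter buyers with i.i.d.\ values in $\{0,1\}$, with the following property. Some dominant-strategy incentive compatible and individually rational auction has expected revenue $\Omega(d)$, while every individually rational sequential mechanism has expected revenue at most $3/2$.
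\end{theorem}

\begin{proof}
Take the instance of Theorem~\ref{thm:matroids} with $q=d$. Each block is a buyer, and its elements are her acceptable bundles. They have size at most $d$ because they repeat no color.

The auction serves a largest feasible set of buyers who report $1$, and charges each winner $1$. A truthful buyer has utility zero, and no report gives positive utility. The expected revenue is $\OPT=\Omega(d)$.

A sequential mechanism, together with the buyers' strategies, is an online algorithm that chooses the order of the blocks. Its expected welfare is at most $3/2$ by the proof of Theorem~\ref{thm:matroids}. By individual rationality its expected revenue is no larger.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pro:upper}}\label{app:upper}

Fix an optimal offline rule that uses bundles of size at most $d$. When buyer $i$ arrives, draw fresh valuations for all other buyers, and let $T_i$ be the bundle that the rule gives to $i$ on this profile. The pairs $(v_i,T_i)$ are independent, and
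\[
  \sum_i\E[v_i(T_i)]=\OPT,\qquad \sum_i\Pr(j\in T_i)\le B\quad\text{for every item }j.
\]
Serving buyer $i$ will mean giving her $T_i$. Serving $\min\{n,B\}$ buyers chosen uniformly in advance is always feasible, and gives ratio $\max\{1,n/B\}$.

Now fix a real $D\ge1$, and write $\OPT=\OPT_{\le}+\OPT_{>}$ according to whether $|T_i|\le D$. Make each buyer with $|T_i|\le D$ a candidate independently with probability $\alpha=1/(e(2D)^{1/B})$, and serve a candidate whenever this is feasible. For a fixed buyer and item, a union bound over sets of $B$ other buyers shows that $B$ other candidates request the item with probability at most
\[
  \frac{(\alpha B)^B}{B!}\le(e\alpha)^B=\frac1{2D}.
\]
So, conditioned on $(v_i,T_i)$, a candidate is served with probability at least $1/2$. The expected welfare is at least $\frac\alpha2\OPT_{\le}\ge\OPT_{\le}/(4eD^{1/B})$. Taking $D=d$ gives ratio $4e\,d^{1/B}$.

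Finally let $\gamma=m^{1/(B+1)}$ and $D=\gamma^B$. The preceding algorithm obtains $\OPT_{\le}/(4e\gamma)$. The expected number of buyers with $|T_i|>D$ is at most $mB/D=\gamma B$. A second algorithm makes each of these buyers a candidate with probability $1/(2\gamma)$ and serves the first $B$ candidates. By Markov's inequality each candidate is served with probability at least $1/2$, so this obtains $\OPT_{>}/(4\gamma)$. The better of the two algorithms has ratio at most $(4e+4)\gamma\le15\gamma$. \qed

\section{Single-Minded Buyers with Multiple Copies}\label{app:single}

Theorem~4 of \cite{FPT26} gives, for every sufficiently large $r$, a set $Y$ of at most $r^2e^{O(\sqrt{\log r})}$ points and $r^{3r}$ partitions of $Y$ into $r$ parts of equal size, such that any two parts from different partitions intersect.

\begin{proposition}
For every fixed $B$ and all sufficiently large $d$, there is an instance with supply $B$ and single-minded buyers, with public bundles of size at most $d$ and i.i.d.\ Bernoulli values, in which every online algorithm has ratio at least $d^{1/B}e^{-O(\sqrt{\log d})}$.
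\end{proposition}

\begin{proof}
Keep $r^r$ of the partitions, and create a copy of $Y$ for each $F\subseteq[r]$ with $|F|=B-1$. There is a buyer $(a,\pi)$ for each role $a\in[r]$ and each partition $\pi$. In copy $F$ she demands all of $Y$ if $a\in F$, and part $a$ of $\pi$ otherwise. Her bundle has size at most $2r^{B-2}|Y|\le r^Be^{O(\sqrt{\log r})}$, so we can take $r\ge d^{1/B}e^{-O(\sqrt{\log d})}$. Her value is $1$ with probability $1/r$, and $0$ otherwise.

The $r$ buyers of one partition are feasible together. With probability at least $1-1/e$, some partition has value $1$ for all its buyers. Thus $\OPT\ge(1-1/e)r$.

Now take $B+1$ buyers, two of whom have different partitions, and choose $F$ to contain the roles of the other $B-1$. In copy $F$ the bundles of the two intersect, and the others contain everything. So these buyers are infeasible. An algorithm that serves more than $B$ buyers must therefore take them all from the partition of the first one it serves. The expected total value of the later buyers of that partition is at most $1$. Hence $\ALG\le B+1$.
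\end{proof}

\end{document}
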